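\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}

\title{A short proof of the edge precoloring extension theorem\\ for hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Casselgren, Markstr\"om and Pham determined which proper colorings of at most
$d$ edges of the hypercube $Q_d$ extend to a proper $d$-edge coloring. Their
proof is a long case analysis. We give a short proof of the full theorem, using
no outside results except the theorems of Hall and K\"onig.
\end{abstract}

\section{Introduction}

The hypercube $Q_d$ has vertex set $\mathbb F_2^d$. Its edges of
\emph{direction} $i$ are the pairs $\{x,x+\ep_i\}$, where $\ep_i$ is the $i$th
unit vector. A \emph{precoloring} of $Q_d$ is a proper coloring of some of its
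edges from a palette of $d$ colors. It \emph{extends} if it can be completed to
a proper coloring of all edges from the same palette. A \emph{$c$-edge} is a
precolored edge of color $c$. Two edges \emph{meet} if they have a common
vertex; in particular, an edge meets itself. A precoloring is \emph{obstructed}
if one of the following holds.
\begin{itemize}
\item[(A)] Some uncolored edge meets edges of all $d$ colors.
\item[(B)] For some vertex $u$ and color $c$, no $c$-edge contains $u$, but
every uncolored edge at $u$ meets a $c$-edge.
\item[(C)] $d=3$, and three edges of one direction have three different colors.
\end{itemize}

\begin{theorem}[Casselgren, Markstr\"om and Pham \cite{CMP}]\leavevmode
\begin{itemize}
\item[\rm(i)] Every precoloring of at most $d-1$ edges of $Q_d$ extends.
\item[\rm(ii)] A precoloring of exactly $d$ edges of $Q_d$ extends if and only
if it is not obstructed.
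\end{itemize}
\end{theorem}

In the notation of \cite{CMP}, (A) is (C1), (B) is ``(C2) or (C3)'', and (C) is
(C4).

\paragraph{Previous work.}
Part (i) is the hypercube analogue of Evans' conjecture on Latin squares, which
was proved by Smetaniuk \cite{S} and by Andersen and Hilton \cite{AH}. Part (ii)
is the analogue of the characterization in \cite{AH}. The proof of (i) in
\cite{CMP} is already short. The proof of (ii) takes up most of that paper. It
has two preparatory lemmas and four main lemmas, divided according to the number
of colors used, with more than two dozen labeled cases and several finite checks
left to the reader. Later work treats avoidance problems \cite{CJM}, other
Cartesian products \cite{CGP,CPF} and precolored induced matchings \cite{B}, but
I know of no other proof of (ii). The one-color case of (ii) is equivalent to a
theorem of Limaye and Sarvate \cite{LS} on extending matchings, which was
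strengthened by Vandenbussche and West \cite{VW}.

\paragraph{What is new.}
The contribution is a much shorter proof of (ii), for every $d$ and with no
omitted checks. It rests on three points.
\begin{enumerate}
\item A short count settles all precolorings in which one color occurs at least
$d-1$ times. The cycle constructions of \cite{CMP} are not needed.
\item If every direction contains a precolored edge, we give each color its own
directions. This can fail in only one way, which a single square repairs. The
argument does not depend on the number of colors.
\item Otherwise we cut the cube along a direction with no precolored edge. The
rigid shape of obstructions leaves one difficult configuration, which is settled
by cutting in another direction.
\end{enumerate}
The elementary moves of Section 2, the proof of (i), and the recoloring idea in
Case 3 are from \cite{CMP}. The use of Hall's theorem follows the approach of
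\cite{VW}. All of these are proved here.

We quote two classical results. \emph{Hall's theorem:} a bipartite graph with
classes of equal size has a perfect matching unless some subset $X$ of the first
class has fewer than $|X|$ neighbors. \emph{K\"onig's theorem:} an $r$-regular
bipartite graph has a proper $r$-edge coloring.

\section{Tools}

A precoloring is \emph{rainbow} if no color is repeated. A \emph{square} is a
$4$-cycle. Since $Q_d$ has no triangles, an edge that meets two different edges
at a vertex $v$ must contain $v$.

\subsection*{The shape of an obstruction}

\begin{lemma}\label{shape}
An obstructed precoloring of at most $d$ edges of $Q_d$ has exactly $d$ edges.
If {\rm(A)} or {\rm(C)} holds, it is rainbow. If {\rm(B)} holds, let $J$ be the
set of directions of the uncolored edges at $u$. Then $J\neq\emptyset$, and the
precolored edges are $d-|J|$ edges at $u$, with distinct colors other than $c$,
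together with $c$-edges
\[
p_j=\{u+\ep_j,\ u+\ep_j+\ep_{\sigma(j)}\}\qquad(j\in J),
\]
for some directions $\sigma(j)\ne j$. Consequently, in all three cases:
\begin{itemize}
\item[\rm(a)] no edge of a repeated color meets another precolored edge;
\item[\rm(b)] no two opposite edges of a square are precolored with the same
color;
\item[\rm(c)] if the precoloring is rainbow, then {\rm(A)} or {\rm(C)} holds.
\end{itemize}
\end{lemma}

\begin{proof}
Only (B) needs an argument. As $c$ is missing at $u$, we have
$J\neq\emptyset$. Each $u+\ep_j$ with $j\in J$ lies on a $c$-edge avoiding $u$.
These edges are distinct because no two neighbors of $u$ are adjacent. With the
precolored edges at $u$, they account for $d$ edges. The $p_j$ meet neither each
other nor the precolored edges at $u$, which gives (a). If distinct $p_j,p_k$
have the same direction, then $p_k=p_j+\ep_j+\ep_k$, which gives (b). In the
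rainbow case $|J|=1$, and the uncolored edge at $u$ witnesses (A).
\end{proof}

\subsection*{Four moves}

Deleting the edges of a direction $i$ leaves two \emph{halves} $H_1,H_2$, each a
copy of $Q_{d-1}$. For a vertex or edge $x$ of one half, $x'=x+\ep_i$ is its
mirror image in the other. To color a half \emph{without $z$} is to color it
properly with the $d-1$ colors other than $z$.

\smallskip\noindent\textbf{Glue.}
If both halves are colored without $z$, giving color $z$ to all edges of
direction $i$ yields a proper coloring of $Q_d$.

\smallskip\noindent\textbf{Switch.}
Suppose also that $N$ is a matching in $H_1$ and that each $g\in N$ has the same
color as $g'$. The squares spanned by the pairs $g,g'$ are disjoint and
two-colored, so we may interchange the two colors on each. Then $g$ and $g'$ get
color $z$, and the two edges joining them get the former color of $g$.

\smallskip\noindent\textbf{Copy.}
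Let $\psi$ be a precoloring of $Q_d$ with all its edges in $H_1$. Suppose that,
after a color $z$ is erased, it extends to $H_1$ without $z$. Use this coloring
on both halves, glue, and switch at the erased edges. This gives an extension of
$\psi$ in which every edge of $H_1$ has the same color as its mirror image.

\smallskip\noindent\textbf{Turn.}
Let $\ph$ be a precoloring that does not use the color $z$, and let $l\ne t$ be
directions. To \emph{turn} a precolored edge $f$ of direction $l$ into direction
$t$ is to uncolor $f$ and give its color to the two edges of direction $t$ that
meet $f$. Turn all precolored edges of direction $l$. Suppose that the squares
spanned by the pairs $f,f+\ep_t$ are disjoint, that the new edges were
uncolored, and that the result is proper. If it extends without $z$ in both
halves $x_l=0$ and $x_l=1$, then $\ph$ extends: glue, and switch these squares.

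\begin{proof}[Proof of part {\rm(i)}]
Use induction on $d$; the case $d=1$ is trivial. Some color $z$ is unused, and
some direction contains no precolored edge. If both halves for this direction
have at most $d-2$ precolored edges, extend them without $z$ and glue. Otherwise
all $d-1$ precolored edges lie in one half. Erase one of the used colors, extend
by induction, and copy.
\end{proof}

\subsection*{One dominant color}

Call a vertex even or odd according to the parity of its coordinate sum.

\begin{lemma}\label{count}
Let $X$ and $Y$ be nonempty sets of even and of odd vertices of $Q_n$,
respectively, with no edge between them. Put $s=2^{n-1}-|X|-|Y|$. Then
$s\ge n-1$. If $|X|,|Y|\ge2$, then $s\ge n$.
\end{lemma}

\begin{proof}
Use induction on $n$. If one set is a single vertex, the other avoids its $n$
neighbors, so $s\ge n-1$. Let $|X|,|Y|\ge2$. Then $n\ge4$, since for $n\le 3$ a
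vertex has at most one non-neighbor of the opposite parity. If some coordinate
varies on both $X$ and $Y$, induction in the two halves gives
$s\ge2(n-2)\ge n$. Otherwise each set is constant in the coordinates in which
the other varies, and there are at least two of these. So
$|X|,|Y|\le2^{n-3}$ and $s\ge2^{n-2}\ge n$.
\end{proof}

\begin{lemma}\label{dominant}
Let $d\ge3$. An unobstructed precoloring of $d$ edges of $Q_d$ extends if some
color $c$ occurs at least $d-1$ times.
\end{lemma}

\begin{proof}
Let $R$ be the set of $c$-edges and $F$ the set of other precolored edges, so
$|F|\le1$. It suffices to find a perfect matching of $G=Q_d-F-V(R)$. Indeed, we
can then give it color $c$, color the remaining $(d-1)$-regular graph by
K\"onig's theorem, and rename those $d-1$ colors to suit $F$.

Suppose there is none. By Hall's theorem, $G$ has a set $X$ of even vertices and
a set $Y$ of odd vertices, with no edge of $G$ between them, such that
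\[
|X|+|Y|>2^{d-1}-|R|=2^{d-1}-d+|F|.
\]
Both sets are nonempty. If one were a single vertex, the other would be a whole
class of $G$. That vertex would be isolated in $G$, giving (B). So
$|X|,|Y|\ge2$. In $Q_3$ such sets are joined by at least two edges, so $d\ge4$.
If an edge of $F$ joins $X$ to $Y$, then $|X|+|Y|\ge6$, and we delete its end
from a set of size at least $3$. In either case we obtain two sets of size at
least $2$, with no edge of $Q_d$ between them, and with $s<d$. This contradicts
Lemma~\ref{count}.
\end{proof}

\section{Proof of part (ii)}

Condition (A) clearly prevents an extension. So does (B), since every color must
appear at every vertex. A perfect matching of $Q_3$ has an even number of edges
in each direction, so an extension under (C) would need six edges of one
direction. There are only four.

For the converse, use induction on $d$. Let $\ph$ be an unobstructed precoloring
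of a set $P$ of $d$ edges. By part (i) and induction, for $n<d$ we have the
following, which we use throughout.
\begin{quote}
\emph{A precoloring of $Q_n$ extends if it has fewer than $n$ edges, or if it has
$n$ edges and is unobstructed.}
\end{quote}

The case $d=1$ is trivial. For $d=2$, only two opposite edges of different
colors fail to extend, and they satisfy (A). So let $d\ge3$. By
Lemma~\ref{dominant} we may assume that
\begin{equation}\label{few}
\text{every color occurs at most $d-2$ times.}
\end{equation}
If $d=3$, then $\ph$ is rainbow. As (C) fails, some $g\in P$ is alone in its
direction. Both halves for this direction extend without $\ph(g)$, and we glue,
unless the other two edges of $P$ are opposite in one half. But then an
uncolored edge of that half meets all of $P$, giving (A). From now on $d\ge4$.

\subsection*{Case 1: every direction contains a precolored edge}

Each direction then contains exactly one. For each used color $c$, let $D_c$ be
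the set of directions of the $c$-edges. Partition the palette into sets
$S_c\ni c$ with $|S_c|=|D_c|$. The edges with directions in $D_c$ form disjoint
cubes of dimension $|D_c|<d$, in which only $c$-edges are precolored. If, for
every $c$, all these cubes extend with the palette $S_c$, we are done.

So suppose that a cube $W$, belonging to the color $c$, does not extend. Put
$D=D_c$. Then $|D|\ge2$ and $W$ is obstructed. By Lemma~\ref{shape}, after a
translation, the $c$-edges are $p_j=\{\ep_j,\ep_j+\ep_{\sigma(j)}\}$ for
$j\in D$, and they all lie in $W$. They are disjoint and have different
directions, so $|D|\ge3$. Fix an edge $h\in P$ of another color, and let
$t\notin D$ be its direction. It has at most one vertex in $W$, so at least two
$c$-edges are disjoint from $h$.

Take one of these, of direction $l$, and turn it into direction $t$. This is
allowed: some color is unused, and the two new edges differ from $h$ and meet no
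remaining $c$-edge, as they leave $W$. There are now $d+1$ precolored edges.
Each of the halves $x_l=0$ and $x_l=1$ contains a new $c$-edge. Each also
contains an old one, since $p_l$ lies in $x_l=1$ and the other $|D|-2$ lie in
$x_l=0$. Hence each half has at most $d-1$ precolored edges.

We are done unless one half is obstructed. That half has $d-1$ precolored edges,
so it contains all those whose color is not $c$. As $c$ is repeated in it, it
satisfies (B) with color $c$ at some vertex $v$. By Lemma~\ref{shape}, all the
edges of other colors contain $v$, and its $c$-edges pass through the vertices
$v+\ep_j$, $j\in D\setminus\{l\}$, one through each. One of these $c$-edges lies
in $W$, so $v$ is the unique vertex of $h$ in $W$.

Turning does not change which vertices of $W$ lie on $c$-edges. So under $\ph$
the color $c$ is missing at $v$ and present at $v+\ep_j$ for all
$j\in D\setminus\{l\}$, and the edges at $v$ with directions outside $D$ are
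precolored. If this happened for two choices of $l$, then $\ph$ would satisfy
(B) at $v$. So one of the choices succeeds.

\bigskip\noindent
In the remaining cases, $k\ge1$ directions contain no precolored edge. Choose
one of them, $i$, with $P+\ep_i\ne P$. This is possible, since otherwise each of
the other $r=d-k$ directions would contain at least $2^k$ edges of $P$, and
$r2^k\le r+k$ forces $r=k=1$. Let $P_1,P_2$ be the parts of $P$ in the halves
$H_1,H_2$ for direction $i$, with $|P_1|\ge|P_2|$.

\subsection*{Case 2: $P_2=\emptyset$}

If a color is repeated, erase it and copy. So let $\ph$ be rainbow. We may
assume that for every $g\in P$ the precoloring of $P-g$ is obstructed in $H_1$,
since otherwise we erase $\ph(g)$ and copy.

Suppose that some $P-g$ satisfies (A) in $H_1$, witnessed by the edge $vw$. Each
of $v,w$ lies on at most $d-2$ of the $d-1\ge3$ edges of $P-g$. So we may assume
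that $v$ lies on at least two of them and that $w$ lies on at least one, say
$h$. Then $P-h$ fails (C), so by Lemma~\ref{shape}(c) it satisfies (A), with a
witness $f$ that must contain $v$. If $w$ lies on a second edge of $P-g$, then
$f=vw$ because there are no triangles. If not, all other edges of $H_1$ at $v$
belong to $P-h$, and again $f=vw$. Thus $vw$ lies in neither $P-g$ nor $P-h$,
and it meets all edges of both. This gives (A) for $\ph$, a contradiction.

So every $P-g$ satisfies (C). Then $d=4$, and $P$ consists of the four edges of
$H_1$ in some direction $j$. Project $Q_4$ onto the square formed by the two
coordinates other than $i,j$. Label its vertices cyclically by $\mathbb Z_4$,
and name the colors so that the edge of $P$ over $s$ has color $s$. Over each
vertex $s$, give color $s$ to direction $j$ and color $s+3$ to direction $i$.
Give color $s+2$ to all edges over $\{s,s+1\}$. This extends $\ph$.

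\subsection*{Case 3: $|P_2|\ge2$}

Both halves have at most $d-2$ precolored edges. If a color is unused, extend
both without it and glue. So let $\ph$ be rainbow. If $|P_1|=|P_2|$, number the
halves so that $P_1$ is a matching if either part is. By the choice of $i$,
there is an edge $g=vw\in P_1$ with $g'\notin P$. Put $z=\ph(g)$.

If $P_1$ is a matching, extend $H_2$ without $z$, recolor $g$ with the color of
$g'$, and extend $H_1$ without $z$. Then glue and switch at $g$. So assume that
$P_1$ is not a matching.

Suppose that some $h\in P$ meets neither $g$ nor $g'$. Give both $g$ and $g'$
the color $\ph(h)$. Each half still has at most $d-2$ precolored edges, except
for $H_2$ when $|P_1|=|P_2|=2$. In that case neither part is a matching, so $h$
lies in $P_2$ and meets the other edge of $P_2$. Then $H_2$ is unobstructed by
Lemma~\ref{shape}(a). So we can extend both halves without $z$, glue, and switch
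at $g$.

Otherwise every edge of $P$ meets $vv'$ or $ww'$. Then $g$ is the only
precolored edge of its direction $j$. As (A) fails, neither $vv'$ nor $ww'$
meets all of $P$. So each half for direction $j$ contains at least one edge of
$P-g$, and hence at most $d-2$. Extend these halves without $z$ and glue.

\subsection*{Case 4: $|P_2|=1$}

Write $P_2=\{e'\}$, where $e$ is an edge of $H_1$, and put $a=\ph(e')$.

\medskip\noindent\textbf{Claim.}
\emph{Let $N$ be the set of $y$-edges, where $y\ne a$. Suppose that
$1\le|N|\le d-3$, that $e\notin N$, and that every edge of $N$ that meets $e$
also meets an $a$-edge. Then $\ph$ extends.}

\smallskip
To see this, erase $y$ and extend $H_1$ without $y$. No edge of $N$ that meets
$e$ receives color $a$. So giving $g'$ the color of $g$, for each $g\in N$,
yields together with $e'$ a proper precoloring of at most $d-2$ edges of $H_2$.
Extend it without $y$, glue, and switch at $N$. This proves the Claim.

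\medskip
By the Claim with $|N|=1$, we may assume that
\begin{equation}\label{single}
\text{every edge of $P_1-e$ whose color occurs once in $\ph$ meets $e$ and
meets no $a$-edge.}
\end{equation}

Suppose first that $\ph$ is rainbow. Then all edges of $P_1$ meet $e=vw$. As
neither $ww'$ nor $vv'$ witnesses (A), some $g\in P_1$ avoids $w$ and some
$h\in P_1$ avoids $v$. Thus $v\in g$, $w\in h$, and $g,h$ are disjoint. Give $g$
and $g'$ the color $\ph(h)$. A third edge of $P_1$ meets $g$ or $h$, so $H_1$ is
unobstructed by Lemma~\ref{shape}(a). The half $H_2$ has only two precolored
edges. Extend both halves without $\ph(g)$, glue, and switch at $g$.

Now suppose that some color is repeated, so some color $z$ is unused. We may
assume that $P_1$ is obstructed in $H_1$ for the palette without $z$, since
otherwise we extend both halves and glue. If $e$ has color $a$, or is uncolored
and can properly be given color $a$, then give it that color, erase a color
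repeated in $\ph$, and copy. So we may also assume that
\begin{equation}\label{conflict}
\text{$e$ has a color other than $a$, or $e$ is uncolored and meets an
$a$-edge.}
\end{equation}

\paragraph{Reduction to one configuration.}
If two edges of $P_1$ meet, their colors are not repeated in $P_1$, by
Lemma~\ref{shape}(a). So \eqref{single} gives:
\begin{equation}\label{pair}
\text{if distinct $g,h\in P_1$ share a vertex $v$, then $v\in e$; if moreover
$\ph(h)=a$, then $g=e$.}
\end{equation}

We first show that $P_1$ satisfies (B) in $H_1$. Under (A) or (C) it uses each
color other than $z$ exactly once, so it contains an $a$-edge. Under (C), its
other two edges cover the two ends of $e$, by \eqref{single}. As $P_1$ is then a
matching, this contradicts \eqref{conflict}. Under (A), let $vw$ be the
uncolored witness. If $v$ and $w$ each lay on at least two edges of $P_1$, then
\eqref{pair} would show both that $e=vw$ and that $e\in P_1$. So one of them
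lies on $d-2$ edges of $P_1$, and (B) holds there.

So let $P_1$ satisfy (B) at $u$ with color $c$. Suppose that at least two edges
of $P_1$ contain $u$. Then $u\in e$ by \eqref{pair}. Hence $a\ne c$, since
otherwise $\ph$ would satisfy (B) at $u$. If $e$ were uncolored, then by
\eqref{conflict} there would be an $a$-edge in $P_1$, necessarily at $u$, and
\eqref{pair} would give $e\in P_1$. So $e$ is a precolored edge at $u$, and it
meets no $c$-edge. There are at most $d-3$ $c$-edges, so the Claim applies with
$y=c$.

Otherwise $P_1$ has at least $d-2$ $c$-edges. By \eqref{few} it has exactly
$d-2$, and $a\ne c$. Choose coordinates so that $u=0$, $i=d$, and $P_1$ consists
of
\[
g=\{0,\ep_1\}\ \text{ of color $b\ne c$},\qquad
p_j=\{\ep_j,\ep_j+\ep_{\sigma(j)}\}\ \text{ of color $c$}\quad
(j\in J=\{2,\dots,d-1\}).
\]
From here on we use only this description, $a\neq c$, and \eqref{conflict}.

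\paragraph{The last configuration.}
First let $e\ne g$. If possible, choose $l\in J$ so that $e$ lies in the half
$x_l=1$. If this is impossible, then $e$ is $\{0,\ep_l\}$ or
$\{\ep_1,\ep_1+\ep_l\}$ for some $l\in J$. We then take this $l$ and note that
$a=b$ by \eqref{conflict}.

Turn all precolored edges of direction $l$ into direction $1$. The squares
involved are $\ep_j+\langle\ep_1,\ep_l\rangle$ for the $j\in J$ with
$\sigma(j)=l$, and $\ep_d+\langle\ep_1,\ep_l\rangle$ if $e'$ is turned. They are
disjoint, and each meets no precolored edge except the one being turned. So the
move is allowed, and it remains to check that both halves extend.
\begin{itemize}
\item The half $x_l=0$ contains $g$ and $d-3$ $c$-edges. It has one more
precolored edge only if $e'$ was turned. That edge is $g'$, of color $a=b$, so
the half is then unobstructed by Lemma~\ref{shape}(b).
\item The half $x_l=1$ contains $p_l$, one $a$-edge, and one $c$-edge for each
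$j$ with $\sigma(j)=l$. These are at most $d-1$ edges. If there are exactly
$d-1$, then $\sigma(j)=l$ for every $j$ in the nonempty set $J\setminus\{l\}$.
As $p_l$ is disjoint from these $p_j$, we get $\sigma(l)=1$. Then $p_l$ and
$p_l+\ep_j$ both have color $c$, so the half is unobstructed by
Lemma~\ref{shape}(b).
\end{itemize}

Finally let $e=g$, so that $a\ne b$ by \eqref{conflict}. Uncolor $e'$ and give
color $b$ to $\{\ep_d,\ep_d+\ep_2\}$. We have just shown that this precoloring
extends. In any extension, the edge of color $c$ at the vertex $0$ must be
$\{0,\ep_d\}$. So $e'=\{\ep_d,\ep_d+\ep_1\}$ receives neither $b$ nor $c$.
Interchanging its color with $a$ throughout $Q_d$ gives an extension of $\ph$.
This completes the proof of the theorem.\qed

\end{document}
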